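\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}

\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}

\title{Homogeneous continua whose topology determines a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
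Van Douwen constructed an infinite homogeneous compact space on which exactly one probability measure is invariant under all homeomorphisms. His space is zero-dimensional and not metrizable. We show that such a space can be metrizable, connected and locally connected, and that it can have any finite dimension $d\geq 2$. Dimension one is impossible for such continua. In our examples every homeomorphism between two open subsets preserves the measure, although the homeomorphism group is $n$-transitive for all $n$. The main tool is an inverse limit construction in which a group action is recorded by cohomology classes of pairwise different prime orders.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1984, van Douwen \cite{vD} found an infinite homogeneous compact Hausdorff space with a Borel probability measure which ``knows which sets are homeomorphic'': any two homeomorphic Borel subsets have the same measure. In particular, the measure is invariant under all homeomorphisms of the space, and van Douwen showed that no other probability measure has this property. It thus resembles the Haar measure of a compact group, except that it is determined by the topology alone.

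Van Douwen's space is a zero-dimensional, non-metrizable compactification of a subgroup of the circle. The familiar homogeneous metrizable compacta behave quite differently. The Cantor set, closed manifolds of positive dimension, the Hilbert cube and the Menger curve all have too many homeomorphisms for a measure to be preserved. This leads to the following problem, which goes back to \cite{vD} and which we state in our own words. (The problems from van Douwen's papers are collected in \cite{vDProblems}, and \cite{AvM} is a survey of homogeneity.)

\begin{question}\label{q:main}
Is there an infinite, connected and locally connected homogeneous compact space with exactly one Borel probability measure that is invariant under all homeomorphisms? Can it be metrizable?
\end{question}

We answer both parts affirmatively. Recall that a \textbf{Peano continuum} is a compact, connected, locally connected metrizable space. A space is \textbf{strongly $n$-homogeneous} if its homeomorphism group is transitive on ordered $n$-tuples of distinct points.

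\begin{alphtheorem}\label{thm:main}
For every integer $d\geq 2$ there are a $d$-dimensional Peano continuum $X$ and a Borel probability measure $\mu$ on $X$ with the following properties.
\begin{enumerate}
\item[(A$_1$)] The space $X$ is strongly $n$-homogeneous for every $n\geq 1$.
\item[(A$_2$)] If $h\colon V\to V'$ is a homeomorphism between open subsets of $X$, then $\mu(h(S))=\mu(S)$ for every Borel set $S\subset V$.
\item[(A$_3$)] The measure $\mu$ is the only Borel probability measure on $X$ that is invariant under $\Homeo(X)$.
\end{enumerate}
\end{alphtheorem}

In (A$_2$), the map $h$ is not assumed to extend to $X$. So $\mu$ knows which open sets are homeomorphic. Finite and countable subsets of $X$ can be moved very freely, whereas open subsets cannot be compressed at all:

\begin{alphcorollary}\label{cor:main}
The continuum $X$ is countable dense homogeneous, i.e.\ any two countable dense subsets differ by a homeomorphism of $X$. On the other hand, if $V'\subset V$ are homeomorphic open subsets of $X$, then $V'$ is dense in $V$. Moreover, every homeomorphism of $X$ has a dense set of recurrent points.
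\end{alphcorollary}

\subsection{Earlier work and the method}
Van Douwen's example rests on Sierpi\'nski's technique, in which unwanted homeomorphisms are killed one at a time by transfinite recursion; see van Mill's account in \cite{vM92}. Van Mill \cite{vM83} also constructed a connected and locally connected separable metrizable group whose only homeomorphisms are its translations. That group is not compact.

To obtain a compact metrizable space we use a countable construction instead. We build $X$ as an inverse limit of polyhedra, together with an action of a countable group $\Gamma$. Two kinds of operation alternate.

Operations of the first kind enlarge the group. They make the action locally minimal, which gives (A$_1$) by a back-and-forth argument, and they impose inequalities on the invariant measures, which give (A$_3$). We keep a supply of finite orbits throughout, so that one invariant measure survives.

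Operations of the second kind take a connected set $U$ and a new prime $p$, and place a class in $H^1(X;\F_p)$ over each $\Gamma$-translate of $U$. No other classes mod $p$ are ever created. A homeomorphism must therefore send the class over $U$ to a combination of classes over translates of $U$. Doing this with infinitely many primes prevents it from decreasing the measure of $U$.

Several of the ingredients have classical sources. That small essential loops restrict the homeomorphisms of a homogeneous continuum is an idea of Kuperberg, Kuperberg and Transue \cite{KKT}, developed further in \cite{KK,GK}. Our classes come from a variant of Pasynkov's partial products \cite{Pasynkov}, and the dimension is controlled through skeleta, in the spirit of Dranishnikov's resolutions \cite{Dran}. Homogeneous continua were obtained as inverse limits of manifolds by Jakobsche \cite{Jakobsche}. Coinduction is a standard tool in dynamics, and the link between finite approximations and invariant measures for free groups is studied by Kerr and Nowak \cite{KN}. The back-and-forth argument is the one from Ancel's proof of the Effros open mapping theorem \cite{Ancel}.

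\subsection{Further questions and remarks}
Theorem~\ref{thm:main} is sharp in two respects.

\begin{remark}
The bound $d\geq 2$ cannot be lowered. An infinite homogeneous metrizable compactum of dimension $0$ is a Cantor set. By Anderson's theorem \cite{Anderson}, a homogeneous Peano continuum of dimension $1$ is a circle or a Menger curve. Each of these three spaces is the boundary of a non-elementary hyperbolic group (see \cite{DGP} for the Menger curve). Such a group contains two loxodromic elements with disjoint pairs of fixed points, and an invariant probability measure would be carried by each of the two pairs.
\end{remark}

\begin{remark}
Open sets cannot be replaced by Borel sets in (A$_2$), as they can in van Douwen's space. Indeed, a non-atomic probability measure on a metrizable compactum gives positive mass to some Cantor set and zero mass to another.
\end{remark}

We do not know the answers to the following questions.

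\begin{question}
Is there a one-dimensional homogeneous metrizable continuum, necessarily not locally connected, with a probability measure invariant under all homeomorphisms?
\end{question}

\begin{question}
Can the continuum in Theorem~\ref{thm:main} be chosen so that the topological group $\Homeo(X)$ is amenable?
\end{question}

\subsection{Structure of the paper}
Section~\ref{sec:tools} introduces the inverse limits that we use and describes their first cohomology. Section~\ref{sec:ext} gives two ways of extending a group action on such a limit. In Section~\ref{sec:construction} we construct $X$ and compute its dimension. Property (A$_1$) is proved in Section~\ref{sec:trans}. Properties (A$_2$) and (A$_3$), as well as Corollary~\ref{cor:main}, are proved in Section~\ref{sec:measure}.

\section{The main tools}\label{sec:tools}

\begin{notation}
The integer $d\geq 2$ is fixed from now on. Polyhedra are compact, and PL means piecewise linear; we refer to \cite{RS} for their basic properties. Measures are Borel measures, and $H^*$ denotes \v{C}ech cohomology. A map is \textbf{monotone} if its fibres are connected. Under a monotone surjection between compact Hausdorff spaces, the preimage of any connected set is connected.

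For a prime $p$, let $M_p$ be a polyhedron obtained by attaching a disc to a circle by a map of degree $p$. We fix a base point $*\in M_p$ and a generator $a_p$ of $H^1(M_p;\F_p)\cong\F_p$. Note that $H^1(M_p;\F_q)=0$ for primes $q\neq p$, and that the reduced rational cohomology of $M_p$ vanishes.
\end{notation}

\subsection{Steps and towers}

\begin{defn}
Let $Z$ and $P$ be polyhedra. A subpolyhedron $R\subset Z\times P$ is a \textbf{step} over $Z$ if it is of one of the following two kinds.
\begin{itemize}
\item It is \textbf{plain} if every slice $R_z=\{w\mid (z,w)\in R\}$ is non-empty and $(d-1)$-connected.
\item It is a \textbf{$p$-marker} if $P=M_p$ and $R=(Z\times\{*\})\cup(U\times M_p)$ for a subpolyhedron $U\subset Z$, called its \textbf{support}.
\end{itemize}
\end{defn}

The pullback $\{(z',w)\mid (f(z'),w)\in R\}$ of a step along a PL map $f\colon Z'\to Z$ is a step of the same kind. For a marker, its support is $f^{-1}(U)$.

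A subset $J$ of a partially ordered set is a \textbf{lower set} if $i<j\in J$ implies $i\in J$.

\begin{defn}
A \textbf{tower} is given by a countable partially ordered set $I$ in which all sets $i^-=\{j\mid j<i\}$ are finite, by polyhedra $P_i$, and by steps $R_i\subset Z_{i^-}\times P_i$ for $i\in I$. Here, for a lower set $J\subset I$, we put recursively
\[
Z_J=\Big\{z\in\prod_{j\in J}P_j \ \Big|\ (z|_{j^-},z_j)\in R_j \text{ for all } j\in J\Big\},
\]
so that $Z_\emptyset$ is a point. We also call the compact metrizable space $X=Z_I$ a tower. We write $\pi_J\colon X\to Z_J$ and $\pr_i\colon X\to P_i$ for the projections.

If $J$ is finite, then the polyhedron $Z_J$ is called a \textbf{stage} of $X$. A \textbf{cylinder} is the preimage in $X$ of a subpolyhedron of a stage. If $R_i$ is a $p$-marker with support $U$, we call $i$ a $p$-marker of $X$, and we call the cylinder $U_i=\pi_{i^-}^{-1}(U)$ its support.
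\end{defn}

When a stage is simply called $Z$, its projection is called $\pi$. We fix a triangulation of each stage. This triangulation and its iterated barycentric subdivisions are called the \textbf{grids} of the stage. A tower has only countably many stages and grids.

Let $J$ be a finite lower set. We can enumerate $I\setminus J=\{i_1,i_2,\dots\}$ in such a way that all the sets $J_n=J\cup\{i_1,\dots,i_n\}$ are lower sets. Then
\begin{equation}\label{eq:limit}
X=\varprojlim\,\big(Z_{J}=Z_{J_0}\leftarrow Z_{J_1}\leftarrow Z_{J_2}\leftarrow\cdots\big),
\end{equation}
and $Z_{J_n}$ is the pullback of the step $R_{i_n}$ to $Z_{J_{n-1}}$.

\begin{lemma}\label{lem:basic}
Let $X$ be a tower, equipped with a compatible metric.
\begin{enumerate}
\item The projections from $X$ to its stages, and between stages, are monotone surjections.
\item For every $\varepsilon>0$, every sufficiently large stage has a grid in which the preimages in $X$ of all closed vertex stars have diameter less than $\varepsilon$.
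\item The space $X$ is a Peano continuum.
\item Let $F\subset V\subset X$ with $F$ compact and $V$ open. Then there is a subcomplex $U$ of a grid of a stage such that $F\subset\pi^{-1}(U)\subset V$. If $F$ is connected, then $U$ can be chosen connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The slices of a step are non-empty and connected, so the bonding maps in \eqref{eq:limit} and their compositions are monotone surjections. A fibre of $\pi_J$ is thus an inverse limit of continua, which proves (1). Item (2) follows from the definition of the product topology and from compactness. By (1) and (2), the preimages of open vertex stars form a base of connected sets. The case $J=\emptyset$ of (1) shows that $X$ is connected, so (3) holds. For (4), apply (2) with $\varepsilon$ small and let $U$ be the union of the closed simplices meeting $\pi(F)$.
\end{proof}

A map $\varphi$ from a tower $X$ to a polyhedron $Z$ is called \textbf{PL} if $\varphi=f\circ\pi_J$ for a stage $Z_J$ and a PL map $f$. If $R\subset Z\times P$ is a step, then
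\[
\{(x,w)\in X\times P\mid(\varphi(x),w)\in R\}
\]
is again a tower. It has one new index $i$, with $i^-=J$, whose step is the pullback of $R$ along $f$. We say that it is obtained by \textbf{adjoining} $R$ along $\varphi$. Adjoining countably many steps one after another still produces a tower, since each new index has finitely many predecessors.

\subsection{The first cohomology of a tower}
We use the fact that \v{C}ech cohomology turns inverse limits of compact spaces into direct limits, and the following form of the Vietoris--Begle theorem.

\begin{theorem}[{\cite[Theorem 6.9.15]{Spanier}}]\label{thm:VB}
Let $f\colon Y'\to Y$ be a continuous surjection between metrizable compacta, and fix a coefficient field. Suppose that the reduced cohomology of every fibre vanishes in degrees less than $n$. Then $f^*$ is an isomorphism in degrees less than $n$ and is injective in degree $n$.
\end{theorem}

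For a $p$-marker $i$ of a tower $X$, we put $c_i=\pr_i^*(a_p)\in H^1(X;\F_p)$. Note that $\pr_i$ has the constant value $*$ outside $U_i$.

\begin{lemma}\label{lem:cohomology}
Let $X$ be a tower and $p$ a prime.
\begin{enumerate}
\item Let $W=\pi_J^{-1}(W_0)$ be a cylinder, where the finite lower set $J$ contains no $p$-marker. Then the restrictions $c_i|_W$, for the $p$-markers $i$ with $U_i\cap W\neq\emptyset$, are linearly independent. For the other $p$-markers, $c_i|_W=0$.
\item If all $p$-markers have connected support, then the classes $c_i$ span $H^1(X;\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All coefficients are in $\F_p$. Using \eqref{eq:limit}, let $W_n$ be the preimage of $W_0$ in $Z_{J_n}$. Then $H^1(W)$ is the direct limit of the spaces $H^1(W_n)$.

If $i_n$ is not a $p$-marker, then the fibres of $W_n\to W_{n-1}$ are connected and have vanishing $H^1$. By Theorem~\ref{thm:VB}, the map $H^1(W_{n-1})\to H^1(W_n)$ is an isomorphism.

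If $i=i_n$ is a $p$-marker, then $W_n=(W_{n-1}\times\{*\})\cup(U'\times M_p)$, where $U'$ is the image of $U_i\cap W$ in $W_{n-1}$. The projection retracts $W_n$ onto $W_{n-1}\times\{*\}$. By excision and the K\"unneth formula,
\[
H^1(W_n)\cong H^1(W_{n-1})\oplus H^1(U'\times M_p,\,U'\times\{*\})\cong H^1(W_{n-1})\oplus H^0(U').
\]
The pullback of $a_p$ corresponds to the constant function $1\in H^0(U')$. This function is non-zero exactly when $U'\neq\emptyset$, which proves (1). It spans $H^0(U')$ when $U'$ is connected. Taking $J=\emptyset$ and $W=X$ therefore proves (2).
\end{proof}

\section{Extending group actions}\label{sec:ext}

\begin{defn}
A \textbf{system} $(X,\Gamma)$ is a tower $X$ with an action of a finitely generated free group $\Gamma$ by homeomorphisms, such that the following conditions hold for every stage $Z$.
\begin{enumerate}
\item[(S1)] For every $\gamma\in\Gamma$, the map $\pi\circ\gamma\colon X\to Z$ is PL.
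\item[(S2)] Every point of $Z$ is the image of a point of $X$ with finite orbit.
\end{enumerate}
A system $(X',\Gamma')$ is an \textbf{extension} of $(X,\Gamma)$ if $X'$ is obtained from $X$ by adjoining countably many steps, $\Gamma$ is a subgroup of $\Gamma'$, and the projection $X'\to X$ is $\Gamma$-equivariant.
\end{defn}

In an extension, the stages of $X$ remain stages of $X'$ and keep their grids. We identify a cylinder of $X$ with its preimage in $X'$.

\subsection{Coinduction}
Let $(X,\Gamma)$ be a system and let $R\subset Z\times P$ be a step over a stage $Z$. Define
\[
X[R]=\{(x,w)\in X\times P^\Gamma\mid(\pi(\gamma x),w_\gamma)\in R\text{ for all }\gamma\in\Gamma\},
\]
and let $\eta\in\Gamma$ act by $\eta(x,(w_\gamma)_\gamma)=(\eta x,(w_{\gamma\eta})_\gamma)$.

\begin{lemma}\label{lem:coinduction}
The pair $(X[R],\Gamma)$ is an extension of $(X,\Gamma)$. If $R$ is plain, then all new steps are plain. If $R$ is a $p$-marker with support $U$, then the new steps are $p$-markers with supports $\gamma^{-1}\pi^{-1}(U)$, for $\gamma\in\Gamma$.
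\end{lemma}

\begin{proof}
The space $X[R]$ is obtained by adjoining $R$ along each of the PL maps $\pi\circ\gamma$. The group permutes the new coordinates, so (S1) holds. It remains to check (S2).

Let $(x,w)\in X[R]$. Fix finitely many coordinates of $x$ and a finite set $D\subset\Gamma$. By (S1) and (S2) for $X$, there is a point $y\in X$ with finite orbit which agrees with $x$ in the chosen coordinates and satisfies $\pi(\gamma y)=\pi(\gamma x)$ for $\gamma\in D$. Free groups are residually finite, so there is a finite index subgroup $\Delta$ fixing $y$ such that the cosets $\gamma\Delta$, for $\gamma\in D$, are distinct. We can now choose $w'_\gamma\in R_{\pi(\gamma y)}$ depending only on $\gamma\Delta$, with $w'_\gamma=w_\gamma$ for $\gamma\in D$. The point $(y,w')$ is fixed by $\Delta$ and has the required coordinates.
\end{proof}

\subsection{Adding generators}
The next proposition adds homeomorphisms which move one given set into another, without producing any essentially new markers. Its hypothesis asks that one finite orbit be compatible with the resulting inequality between measures.

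\begin{prop}\label{prop:transport}
Let $(X,\Gamma)$ be a system and $Z$ a stage. Let $B\subset C$ be contractible subpolyhedra of $Z$, and let $A\subset C$ be such that $Z\setminus A$ is a subpolyhedron. Let $k,\ell$ be positive integers, and suppose that some finite orbit $\Omega\subset X$ satisfies
\begin{equation}\label{eq:surplus}
k\,|\Omega\cap\pi^{-1}(A)|<\ell\,|\Omega\cap\pi^{-1}(B)|.
\end{equation}
Then there are an extension $(X',\Gamma')$ and elements $s_1,\dots,s_N\in\Gamma'$ such that:
\begin{enumerate}
\item for all $x\in X'$ and all $r$, the points $\pi(x)$ and $\pi(s_rx)$ are equal or both lie in $C$;
\item if $\pi(x)\in A$, then $\pi(s_rx)\in B$ for some $r$;
\item every $\Gamma'$-invariant probability measure $\nu$ on $X'$ satisfies
\[ k\,\nu(\pi^{-1}(A))\leq\ell\,\nu(\pi^{-1}(B)); \]
\item for every prime $p$, the support of each $p$-marker of $X'$ is a $\Gamma'$-translate of the support of a $p$-marker of $X$.
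\end{enumerate}
\end{prop}

\begin{proof}
There are four steps.

\begin{step} \emph{Relations with contractible slices.}
\end{step}
Fix $N>\max(k,\ell)$ and consider the convex polytope
\[
K=\Big\{(u,v)\in[0,1]^N\times[0,1]^N\ \Big|\ \sum_r u_r=k,\ \sum_r v_r=\ell\Big\},
\]
with its non-empty faces $F_r=\{u_r=0\}$ and $T_r=\{v_r=1\}$. In $Z\times K$, put
\[
A_r=A\times(K\setminus F_r),\qquad B_r=B\times T_r,\qquad\widehat C=C\times K.
\]
Every point of $A\times K$ lies in at least $k$ of the sets $A_r$. Every point of $B\times K$ lies in at most $\ell$ of the sets $B_r$.

Let $E_r$ be the set of pairs $(a,b)\in(Z\times K)^2$ satisfying both of the following conditions:
\begin{itemize}
\item $a$ and $b$ have the same $Z$-coordinate, or both lie in $\widehat C$;
\item if $a\in A_r$, then $b\in B_r$.
\end{itemize}
The complement of $A_r$ is a subpolyhedron, and hence so is $E_r$.

For a fixed $a$ with $Z$-coordinate $z$, the set of $b$ with $(a,b)\in E_r$ is $\{z\}\times K$ if $z\notin C$, is $B_r$ if $a\in A_r$, and is $\widehat C$ otherwise. For a fixed $b$ with $Z$-coordinate $z$, the set of $a$ with $(a,b)\in E_r$ is $\{z\}\times K$ if $z\notin C$, is $\widehat C$ if $b\in B_r$, and otherwise is
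\[
\widehat C\setminus A_r=\big((C\setminus A)\times K\big)\cup(C\times F_r).
\]
Contracting $K$ linearly to a point of $F_r$ deformation retracts this last set onto a copy of $C$. All these slices are thus contractible, so both $E_r$ and its transpose are plain steps over $Z\times K$.

\begin{step} \emph{The space $X'$ and properties (1)--(3).}
\end{step}
Let $Y=X[Z\times K]=X\times K^\Gamma$ be given by Lemma~\ref{lem:coinduction}. It has $Z\times K$ as a stage, with projection $\rho(x,w)=(\pi(x),w_1)$. Let $\Gamma'$ be the free product of $\Gamma$ with the free group on $s_1,\dots,s_N$. Let $X'$ be the closed set of all $y=(y_g)\in Y^{\Gamma'}$ such that
\begin{equation}\label{eq:config}
y_{\gamma g}=\gamma y_g\quad\text{and}\quad(\rho(y_g),\rho(y_{s_rg}))\in E_r
\end{equation}
for all $g\in\Gamma'$, $\gamma\in\Gamma$ and $r\leq N$. The group $\Gamma'$ acts on $X'$ by $(hy)_g=y_{gh}$. The projection $y\mapsto y_1$ to $Y$ is $\Gamma$-equivariant, and we use it to regard $\rho$ and $\pi$ as maps on $X'$.

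By \eqref{eq:config}, we have $(\rho(y),\rho(s_ry))\in E_r$ for all $y\in X'$. This gives (1) and (2). It also shows that $s_r$ maps $\rho^{-1}(A_r)$ into $\rho^{-1}(B_r)$. For an invariant measure $\nu$, we deduce
\[
k\,\nu(\pi^{-1}(A))\leq\sum_r\nu(\rho^{-1}(A_r))\leq\sum_r\nu(\rho^{-1}(B_r))\leq\ell\,\nu(\pi^{-1}(B)),
\]
which is (3).

\begin{step} \emph{The tower structure, condition (S1) and property (4).}
\end{step}
Consider the graph whose vertices are the cosets $\Gamma g$, with one edge from $\Gamma g$ to $\Gamma s_rg$ for each pair $(g,r)\in\Gamma'\times\{1,\dots,N\}$. This is the Bass--Serre tree of the free product. Enumerate its vertices, starting with $\Gamma$, so that each later vertex is adjacent to exactly one earlier vertex. We obtain coset representatives $g_0=1,g_1,g_2,\dots$ such that, for $j\geq 1$,
\[
g_j=s_r^{\pm1}g_j'\quad\text{for some $r$ and some }g'_j\in\Gamma g_0\cup\dots\cup\Gamma g_{j-1}.
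\]
These pairs $\{g_j',g_j\}$ account for all edges of the tree. A point of $X'$ is thus the same thing as a sequence $(y_{g_j})_{j\geq0}$ in $Y$ such that, for each $j\geq 1$, the pair $(\rho(y_{g'_j}),\rho(y_{g_j}))$ lies in the corresponding $E_r$ or in its transpose, according to the sign.

We build this sequence term by term, starting from the tower $Y$. By (S1) for $Y$, the point $\rho(y_{g'_j})$ is a PL function of $y_{g_0},\dots,y_{g_{j-1}}$. Along this function we adjoin $E_r$ or its transpose, which creates the coordinate $\rho(y_{g_j})$. We then create the remaining coordinates of $y_{g_j}$ by adjoining copies of the remaining steps of $Y$, in an order as in \eqref{eq:limit} starting from the stage $Z\times K$. This exhibits $X'$ as a tower obtained from $Y$ by adjoining countably many steps.

For every $g\in\Gamma'$, each coordinate of $y_g$ is a PL function on $X'$, again by (S1) for $Y$. Since $(hy)_{g_j}=y_{g_jh}$, condition (S1) holds for $X'$. The only new markers are the copies of the markers $i$ of $X$. The $j$-th copy of $i$ has support $\{y\mid y_{g_j}\in U_i\}=g_j^{-1}U_i$, which proves (4).

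\begin{step} \emph{Condition (S2).}
\end{step}
Let $y\in X'$, let $n\geq 0$ and let $\pi_L$ be the projection of $Y$ to one of its stages. It suffices to find $y'\in X'$ with finite orbit such that $\pi_L(y'_{g_j})=\pi_L(y_{g_j})$ for $0\leq j\leq n$.

Put $D=\{g_0,\dots,g_n,g'_1,\dots,g'_n\}$. By (S1) for $Y$, we may enlarge $L$ so that $\rho\circ\gamma$ factors through $\pi_L$ whenever $\gamma\in\Gamma$ and $\gamma g_j\in D$ for some $j$. For each $j\leq n$, use (S2) for $Y$ to choose $t_j\in Y$ with finite $\Gamma$-orbit and with $\pi_L(t_j)=\pi_L(y_{g_j})$. Choose a finite index subgroup $\Delta_j\leq\Gamma$ fixing $t_j$ such that the cosets $\gamma\Delta_j$ with $\gamma g_j\in D$ are distinct.

Let $\Lambda$ be the disjoint union of the finite $\Gamma$-sets $\Gamma/\Delta_j$, and let $\theta\colon\Lambda\to Y$ be the equivariant map $\gamma\Delta_j\mapsto\gamma t_j$. The formula $\iota(\gamma g_j)=\gamma\Delta_j$ defines an injection $\iota\colon D\to\Lambda$ with $\rho\theta(\iota(g))=\rho(y_g)$. For each $r$, define a partial injection $\sigma_r$ of $\Lambda$ by $\sigma_r(\iota(g))=\iota(s_rg)$ whenever $g,s_rg\in D$. On its domain, it satisfies
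\begin{equation}\label{eq:sigma}
(\rho\theta(\lambda),\rho\theta(\sigma_r\lambda))\in E_r.
\end{equation}

We now enlarge $\Lambda$ so that each $\sigma_r$ extends to a permutation satisfying \eqref{eq:sigma}. Let $K_0\subset K$ be the set of points all of whose coordinates are $0$ or $1$. By symmetry, a proportion $k/N$ of $K_0$ lies outside $F_r$, and a proportion $\ell/N$ lies in $T_r$. Viewing elements of $K_0$ as constant elements of $K^\Gamma$, we obtain a finite $\Gamma$-invariant set $\Omega\times K_0\subset Y$. For each $r$, the number of its points over $B_r$ minus the number of its points over $A_r$ is
\[
\frac{|K_0|}{N}\Big(\ell\,|\Omega\cap\pi^{-1}(B)|-k\,|\Omega\cap\pi^{-1}(A)|\Big),
\]
which is positive by \eqref{eq:surplus}. Add disjoint copies of $\Omega\times K_0$ to $\Lambda$, defining $\theta$ on each copy by the inclusion, until
\[
|(\rho\theta)^{-1}(B_r)|\geq|(\rho\theta)^{-1}(A_r)|+|D|\quad\text{for all }r.
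\]

First extend $\sigma_r$ by sending the points of $(\rho\theta)^{-1}(A_r)$ outside its domain injectively to points of $(\rho\theta)^{-1}(B_r)$ outside its range. This preserves \eqref{eq:sigma}. Next, partition $\Lambda$ into the preimage under $\rho\theta$ of $\widehat C$ and the preimages of the sets $\{z\}\times K$ with $z\notin C$. The partial injection $\sigma_r$ maps each part into itself, so it extends to a permutation preserving each part. The points newly added to the domain do not lie over $A_r$, so \eqref{eq:sigma} holds on all of $\Lambda$.

Letting $s_r$ act as $\sigma_r$ makes $\Lambda$ a finite $\Gamma'$-set. Put $y'_g=\theta(g\,\iota(1))$. By \eqref{eq:sigma} and the equivariance of $\theta$, the point $y'$ lies in $X'$. It is fixed by the stabilizer of $\iota(1)$, so its orbit is finite. Induction on $j$ gives $g_j\iota(1)=\iota(g_j)$ for $j\leq n$. Hence $y'_{g_j}=t_j$, as required.
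\end{proof}

\section{Construction of the continuum}\label{sec:construction}

\subsection{The sequence of extensions}
We start with the trivial group $\Gamma_0$ acting on $X_0=S^d\times[0,1]^{\N}$. Here each factor is a plain step over a point, and no two indices are comparable. This is clearly a system. We obtain extensions $(X_{m+1},\Gamma_{m+1})$ of $(X_m,\Gamma_m)$ by performing one \textbf{task} at a time. A task refers to a stage $Z$ and to a grid $\mathcal T$ of $Z$, and it is of one of three types.

\begin{enumerate}
\item[(M)] The task is a non-empty connected subcomplex $U$ of $\mathcal T$. To perform it, choose a prime $p$ which has not been used before, and apply Lemma~\ref{lem:coinduction} to the $p$-marker with support $U$.
\item[(D)] The task is the grid $\mathcal T$ itself. Let $P$ be its $d$-skeleton. To perform the task, apply Lemma~\ref{lem:coinduction} to
\[
R=\{(z,w)\in Z\times P\mid z\text{ and }w\text{ lie in a common closed simplex of }\mathcal T\}.
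\]
This is a plain step. Indeed, the closed simplices containing $z$ form a contractible complex, and $R_z$ is its $d$-skeleton.
\item[(T)] The task is a quadruple $(A,B,C,k)$, where $B\subset C$ are contractible subcomplexes of $\mathcal T$, the set $A\subset C$ is the complement in $Z$ of a subcomplex, and $k\geq1$. To perform it, apply Proposition~\ref{prop:transport} with the \emph{least} positive integer $\ell$ for which some finite orbit of the current system satisfies \eqref{eq:surplus}. Such an $\ell$ exists because, by (S2), some finite orbit meets $\pi^{-1}(B)$.
\end{enumerate}

Each $X_m$ gives rise to countably many tasks, and these remain tasks for all later systems. By the usual bookkeeping, we can arrange that every task of every $X_m$ is performed infinitely often.

\begin{notation}
For the rest of the paper, $X=\varprojlim X_m$ and $\Gamma=\bigcup_m\Gamma_m$. We fix a compatible metric $\dist$ on $X$.
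\end{notation}

The space $X$ is a tower, and each of its stages is a stage of some $X_m$. It is a Peano continuum by Lemma~\ref{lem:basic}. Every element of $\Gamma$ acts compatibly on all but finitely many $X_m$, so $\Gamma$ acts on $X$ by homeomorphisms.

\begin{lemma}\label{lem:markers}
Let $U\subset X$ be the preimage of a non-empty connected subcomplex of a grid. For infinitely many primes $p$, the set $U$ is the support of a $p$-marker of $X$, and the support of every $p$-marker of $X$ is a $\Gamma$-translate of $U$.
\end{lemma}

\begin{proof}
Take the primes used when the corresponding task (M) is performed. For each such $p$, the statement holds just after that task, by Lemma~\ref{lem:coinduction}. Later tasks of types (M) and (D) create no $p$-markers. Later tasks of type (T) preserve the statement, by Proposition~\ref{prop:transport}(4).
\end{proof}

\subsection{The dimension}

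\begin{prop}\label{prop:dim}
The covering dimension of $X$ is $d$.
\end{prop}

\begin{proof}
Given $\varepsilon>0$, choose a stage and a grid as in Lemma~\ref{lem:basic}(2). The corresponding task (D) provides a continuous map $f$ from $X$ to the $d$-skeleton such that $f(x)$ and $\pi(x)$ always lie in a common closed simplex. The image under $\pi$ of a fibre of $f$ then lies in a closed vertex star. So the fibres of $f$ have diameter less than $\varepsilon$. A metric compactum admitting such maps to polyhedra of dimension at most $d$, for all $\varepsilon$, has dimension at most $d$.

Conversely, the reduced rational cohomology of every slice of every step vanishes in degrees less than $d$. Apply Theorem~\ref{thm:VB} to the sequence \eqref{eq:limit} starting from the stage $S^d$. It shows that $H^d(S^d;\Q)$ injects into $H^d(X;\Q)$. Hence $\dim X\geq d$.
\end{proof}

\section{$n$-transitivity}\label{sec:trans}

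Let $X^{(n)}\subset X^n$ denote the set of $n$-tuples with pairwise distinct entries. We show that $X^{(n)}$ is connected and that all orbits of $\Homeo(X)$ in it are open.

\subsection{Local minimality}
For a stage $Z$ and an open set $O\subset Z$, let $\Gamma_O$ be the set of $\gamma\in\Gamma$ such that, for every $x\in X$, the points $\pi(x)$ and $\pi(\gamma x)$ are equal or both lie in $O$. This is a subgroup, and it preserves $\pi^{-1}(O)$.

\begin{lemma}\label{lem:minimal}
If $O$ is connected, then every orbit of $\Gamma_O$ in $\pi^{-1}(O)$ is dense in $\pi^{-1}(O)$. In particular, every $\Gamma$-orbit is dense in $X$.
\end{lemma}

\begin{proof}
Let $A$ be the open star of a vertex in a grid of $Z$, and suppose that the closed star $C$ lies in $O$. Let $b\in C$ be a vertex of any grid. Then $(A,\{b\},C,1)$ is a task of type (T) for a sufficiently fine grid. By Proposition~\ref{prop:transport}(1) and (2), every point of $\pi^{-1}(A)$ is mapped into $\pi^{-1}(b)$ by some element of $\Gamma_O$.

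Such open stars cover the connected set $O$, so any two of them are joined by a finite chain of overlapping ones. The vertices of the grids are dense in $Z$. Moving along a chain, we conclude that $\pi(\Gamma_Ox)$ is dense in $O$ for every $x\in\pi^{-1}(O)$.

Now let $Z'$ be a larger stage and let $O'\subset Z'$ be the preimage of $O$. It is connected by Lemma~\ref{lem:basic}(1), and $\Gamma_{O'}\subset\Gamma_O$. So the image of $\Gamma_Ox$ in $Z'$ is dense in $O'$. As $Z'$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:weakmicro}
Let $\mathbf x\in X^{(n)}$ and let $\mathcal V$ be a neighbourhood of the identity in $\Homeo(X)$, for the topology of uniform convergence. Then the closure of $\mathcal V\mathbf x$ is a neighbourhood of $\mathbf x$.
\end{lemma}

\begin{proof}
Write $\mathbf x=(x_1,\dots,x_n)$. Choose $\varepsilon>0$ such that $\mathcal V$ contains all homeomorphisms moving each point by less than $\varepsilon$. By Lemma~\ref{lem:basic}(2), there are a stage $Z$ and pairwise disjoint connected open sets $O_j\ni\pi(x_j)$ such that all fibres of $\pi$ and all sets $\pi^{-1}(O_j)$ have diameter less than $\varepsilon$. The group generated by $\Gamma_{O_1},\dots,\Gamma_{O_n}$ is then contained in $\mathcal V$.

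Let $Z'$ be a larger stage, let $O'_j\subset Z'$ be the preimage of $O_j$, and let $W_j\subset O'_j$ be non-empty open sets. By Lemma~\ref{lem:minimal}, an element of $\Gamma_{O'_1}$ moves $x_1$ to a point over $W_1$. It does not change the images in $Z'$ of the other entries. Treating the entries one after another, we obtain an element of $\mathcal V$ moving each $x_j$ to a point over $W_j$. Hence the closure of $\mathcal V\mathbf x$ contains $\prod_j\pi^{-1}(O_j)$.
\end{proof}

\subsection{From dense orbits to transitivity}

\begin{lemma}\label{lem:connected}
The space $X^{(n)}$ is connected.
\end{lemma}

\begin{proof}
We first show that $X\setminus F$ is connected for every finite set $F$. Let $x,y\in X\setminus F$. Choose a stage $Z_J$ which involves the factor $S^d$ of $X_0$ and which distinguishes $x$ and $y$ from the points of $F$. Some interval factor of $X_0$ has its index outside the finite set $J$, so $Z_J\times[0,1]$ is also a stage. A product of two non-degenerate continua is not separated by a finite set. Thus the complement of the image of $F$ in this stage is connected. Its preimage in $X$ is connected, contains $x$ and $y$, and misses $F$.

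It follows that two points of $X^{(n)}$ which differ in only one entry lie in a common connected subset. Any two points of $X^{(n)}$ are linked by finitely many such changes, passing through a tuple disjoint from both.
\end{proof}

\begin{prop}\label{prop:trans}
The group $\Homeo(X)$ acts transitively on $X^{(n)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:connected}, it suffices to show that orbits are open. We argue as in \cite{Ancel}. Equip $\Homeo(X)$ with the complete compatible metric
\[
(g,h)\mapsto\sup_x\dist(gx,hx)+\sup_x\dist(g^{-1}x,h^{-1}x),
\]
and let $\mathcal B_j(g)$ be the open ball of radius $2^{-j}$ around $g$. Let $\mathcal O_j(g,\mathbf x)$ be the interior of the closure of $\mathcal B_j(g)\mathbf x$ in $X^{(n)}$. It contains $g\mathbf x$, by Lemma~\ref{lem:weakmicro} applied to $g\mathbf x$ and $\mathcal B_j(g)g^{-1}$.

Let $\mathbf y\in\mathcal O_0(1,\mathbf x)$. Starting with $g_0=h_0=1$, we construct $g_j,h_j$ such that $h_j\mathbf y\in\mathcal O_j(g_j,\mathbf x)$. Suppose that they are given. The open set $\mathcal O_j(h_j,\mathbf y)$ contains $h_j\mathbf y$, which lies in the closure of $\mathcal B_j(g_j)\mathbf x$. So there is $g_{j+1}\in\mathcal B_j(g_j)$ with $g_{j+1}\mathbf x\in\mathcal O_j(h_j,\mathbf y)$. In the same way, there is $h_{j+1}\in\mathcal B_j(h_j)$ with $h_{j+1}\mathbf y\in\mathcal O_{j+1}(g_{j+1},\mathbf x)$.

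Both sequences are Cauchy, so they converge to homeomorphisms $g$ and $h$. Corresponding entries of $g_j\mathbf x$ and $h_j\mathbf y$ are at distance at most $2^{-j}$, so $g\mathbf x=h\mathbf y$. The orbit of $\mathbf x$ therefore contains the neighbourhood $\mathcal O_0(1,\mathbf x)$.
\end{proof}

\section{The invariant measure}\label{sec:measure}

We first show that $\Gamma$ preserves exactly one probability measure. We then use the markers to show that every homeomorphism between open sets preserves it as well.

\subsection{Existence and uniqueness}
For each $m$, choose a finite $\Gamma_m$-orbit in $X_m$, and a probability measure $\mu_m$ on $X$ which projects to the uniform measure on this orbit. Let $\mu$ be the weak-$*$ limit of a subsequence of $(\mu_m)$. For $m\geq j$, the projection of $\mu_m$ to $X_j$ is $\Gamma_j$-invariant, and hence so is the projection of $\mu$. As this holds for every $j$, the measure $\mu$ is $\Gamma$-invariant. It has full support by Lemma~\ref{lem:minimal}.

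\begin{lemma}\label{lem:inequality}
Let $\nu$ be a $\Gamma$-invariant probability measure on $X$. Let $(A,B,C,k)$ be a task of type (T) in a stage $Z$, and put $\alpha=\pi_*\mu$ and $\beta=\pi_*\nu$. If $\ell$ is a positive integer with $k\,\alpha(\overline A)<\ell\,\alpha(\Int B)$, then $k\,\beta(A)\leq\ell\,\beta(B)$.
\end{lemma}

\begin{proof}
Suppose that the task was performed on the system $(X_j,\Gamma_j)$, with least integer $\ell_0$. By the portmanteau theorem, there is $m\geq j$ with
\[ k\,\mu_m(\pi^{-1}(A))<\ell\,\mu_m(\pi^{-1}(B)). \]
The projection of $\mu_m$ to $X_j$ is finitely supported and $\Gamma_j$-invariant, so it is a convex combination of uniform measures on finite orbits. One of these orbits satisfies \eqref{eq:surplus}. Hence $\ell_0\leq\ell$, and Proposition~\ref{prop:transport}(3) gives $k\,\beta(A)\leq\ell_0\,\beta(B)\leq\ell\,\beta(B)$.
\end{proof}

\begin{prop}\label{prop:unique}
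The measure $\mu$ is the only $\Gamma$-invariant probability measure on $X$.
\end{prop}

\begin{proof}
Let $\nu$ be $\Gamma$-invariant, let $Z$ be a stage, and put $\alpha=\pi_*\mu$ and $\beta=\pi_*\nu$. It suffices to show that $\alpha=\beta$.

Let $C$ be a closed vertex star in the fixed triangulation of $Z$. Then $\alpha(C)>0$, since $\mu$ has full support. Let $F\subset C$ be compact. In the $j$-th barycentric subdivision, for $j\geq2$, let $C_j$ be the union of the closed simplices meeting $C$. Let $A_j$ be the complement of the union of the closed simplices missing $F$. The set $C_j$ is a regular neighbourhood of $C$, so it collapses to $C$ and is contractible \cite[Chapter 3]{RS}. We have $F\subset A_j\subset C_j$, so $(A_j,C_j,C_j,k)$ is a task for every $k$. As the mesh tends to zero, $\alpha(\overline{A_j})\to\alpha(F)$ and $\beta(C_j)\to\beta(C)$.

Let $k,\ell$ be positive integers with $\ell/k>\alpha(F)/\alpha(C)$. For large $j$,
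\[ k\,\alpha(\overline{A_j})<\ell\,\alpha(C)\leq\ell\,\alpha(\Int C_j). \]
Lemma~\ref{lem:inequality} gives $k\,\beta(F)\leq\ell\,\beta(C_j)$. Letting $j\to\infty$ and then $\ell/k\to\alpha(F)/\alpha(C)$, we obtain
\[
\beta(F)\leq t_C\,\alpha(F),\qquad\text{where }t_C=\beta(C)/\alpha(C).
\]
By regularity, $\beta\leq t_C\,\alpha$ on all Borel subsets of $C$. The two sides give the same mass to $C$, so they are equal on $C$.

The open stars of adjacent vertices meet in a non-empty open set, which has positive $\alpha$-measure. Since $Z$ is connected, all the constants $t_C$ coincide. Both measures have total mass $1$, so $\alpha=\beta$.
\end{proof}

\subsection{Homeomorphisms between open sets}

\begin{prop}\label{prop:rigid}
Let $h\colon V\to V'$ be a homeomorphism between open subsets of $X$. Let $U\subset V$ be the preimage of a non-empty connected subcomplex of a grid. Then $\mu(U)\leq\mu(h(U))$.
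\end{prop}

\begin{proof}
Let $W=\pi_J^{-1}(W_0)$ be a cylinder disjoint from the compact set $h(U)$. We claim that some $\Gamma$-translate of $U$ is also disjoint from $W$.

Since $J$ is finite, we can choose a prime $p$ as in Lemma~\ref{lem:markers} such that $J$ contains no $p$-marker. Let $i_0$ be a $p$-marker with support $U$. Define $\varphi\colon X\to M_p$ by
\[
\varphi=\pr_{i_0}\circ h^{-1}\ \text{ on }V',\qquad\varphi=*\ \text{ on }X\setminus h(U).
\]
These two open sets cover $X$, and the formulas agree on their intersection because $\pr_{i_0}=*$ outside $U$. So $\varphi$ is continuous. Put $\xi=\varphi^*(a_p)\in H^1(X;\F_p)$.

The cylinder $U$ is defined over a stage which existed before the prime $p$ was used, and which therefore involves no $p$-marker. Lemma~\ref{lem:cohomology}(1) gives $c_{i_0}|_U\neq0$. The homeomorphism $h|_U$ pulls $\xi|_{h(U)}$ back to $c_{i_0}|_U$, so $\xi\neq 0$.

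The supports of the $p$-markers are translates of $U$, and hence connected. By Lemma~\ref{lem:cohomology}(2), we can write
\[
\xi=\sum_{i\in Q}b_i\,c_i,
\]
where $Q$ is a non-empty finite set of $p$-markers and all $b_i$ are non-zero. On the other hand, $\varphi$ is constant on $W$, so $\xi|_W=0$. Lemma~\ref{lem:cohomology}(1) now shows that $U_i\cap W=\emptyset$ for every $i\in Q$. This proves the claim.

Since $\mu$ is $\Gamma$-invariant, the claim gives $\mu(U)\leq1-\mu(W)$. By Lemma~\ref{lem:basic}(4), every compact subset of $X\setminus h(U)$ lies in such a cylinder $W$. Taking the supremum over $W$ yields $\mu(U)\leq\mu(h(U))$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Peano continuum $X$ has dimension $d$ by Proposition~\ref{prop:dim}, and it satisfies (A$_1$) by Proposition~\ref{prop:trans}.

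Let $h\colon V\to V'$ be a homeomorphism between open sets. Suppose first that $V$ is connected. As $V$ is locally compact and locally connected, every compact subset of $V$ lies in a continuum in $V$. By Lemma~\ref{lem:basic}(4), it then lies in a set $U\subset V$ as in Proposition~\ref{prop:rigid}. Inner regularity gives $\mu(V)\leq\mu(V')$. For general $V$, the same inequality follows by summing over the components, which are open and countable in number. Applying it to $h^{-1}$ gives $\mu(V)=\mu(V')$.

The same holds for the restriction of $h$ to any open subset of $V$. So the finite measures $S\mapsto\mu(S)$ and $S\mapsto\mu(h(S))$ on $V$ agree on open sets, and hence on all Borel sets. This proves (A$_2$).

In particular, $\mu$ is invariant under $\Homeo(X)$. Any probability measure invariant under $\Homeo(X)$ is $\Gamma$-invariant, so (A$_3$) follows from Proposition~\ref{prop:unique}.
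\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By a theorem of Ungar \cite{Ungar}, a locally compact separable metrizable space which is not separated by any finite set, and which is strongly $n$-homogeneous for all $n$, is countable dense homogeneous. This applies to $X$, by (A$_1$) and the proof of Lemma~\ref{lem:connected}.

If $V'\subset V$ are homeomorphic open sets, then $\mu(V\setminus V')=0$ by (A$_2$). As $\mu$ has full support, $V'$ is dense in $V$. Finally, by the Poincar\'e recurrence theorem, the recurrent points of any homeomorphism of $X$ have full $\mu$-measure, so they are dense.
\end{proof}

\begin{thebibliography}{KKT80}

\bibitem[Anc87]{Ancel}
F.~D. Ancel, \emph{An alternative proof and applications of a theorem of E.~G. Effros}, Michigan Math. J. \textbf{34} (1987), 39--55.

\bibitem[And58]{Anderson}
R.~D. Anderson, \emph{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. (2) \textbf{68} (1958), 1--16.

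\bibitem[AvM14]{AvM}
A.~V. Arhangel'skii and J.~van Mill, \emph{Topological homogeneity}, Recent Progress in General Topology III, Atlantis Press, 2014, 1--68.

\bibitem[DGP11]{DGP}
F.~Dahmani, V.~Guirardel and P.~Przytycki, \emph{Random groups do not split}, Math. Ann. \textbf{349} (2011), 657--673.

\bibitem[vD84]{vD}
E.~K. van Douwen, \emph{A compact space with a measure that knows which sets are homeomorphic}, Adv. Math. \textbf{52} (1984), 1--33.

\bibitem[Dra86]{Dran}
A.~N. Dranishnikov, \emph{Universal Menger compacta and universal mappings}, Mat. Sb. \textbf{129} (1986), 121--139.

\bibitem[Jak91]{Jakobsche}
W.~Jakobsche, \emph{Homogeneous cohomology manifolds which are inverse limits}, Fund. Math. \textbf{137} (1991), 81--95.

\bibitem[KN12]{KN}
D.~Kerr and P.~W. Nowak, \emph{Residually finite actions and crossed products}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1585--1614.

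\bibitem[GK97]{GK}
G.~Kuperberg, \emph{Another homogeneous, non-bihomogeneous Peano continuum}, arXiv:math/9712206.

\bibitem[KK90]{KK}
K.~Kuperberg, \emph{On the bihomogeneity problem of Knaster}, Trans. Amer. Math. Soc. \textbf{321} (1990), 129--143.

\bibitem[KKT80]{KKT}
K.~Kuperberg, W.~Kuperberg and W.~R.~R. Transue, \emph{On the $2$-homogeneity of Cartesian products}, Fund. Math. \textbf{110} (1980), 131--134.

\bibitem[vM83]{vM83}
J.~van Mill, \emph{A topological group having no homeomorphisms other than translations}, Trans. Amer. Math. Soc. \textbf{280} (1983), 491--498.

\bibitem[vM92]{vM92}
J.~van Mill, \emph{Sierpi\'nski's technique and subsets of $\mathbb R$}, Topology Appl. \textbf{44} (1992), 241--261.

\bibitem[vM94]{vDProblems}
J.~van Mill (ed.), \emph{Open problems in van Douwen's papers}, in: E.~K. van Douwen, Collected Papers, North-Holland, Amsterdam, 1994.

\bibitem[Pas65]{Pasynkov}
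B.~A. Pasynkov, \emph{Partial topological products}, Trans. Moscow Math. Soc. \textbf{13} (1965).

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Spa66]{Spanier}
E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[Ung78]{Ungar}
G.~S. Ungar, \emph{Countable dense homogeneity and $n$-homogeneity}, Fund. Math. \textbf{99} (1978), 155--160.

\end{thebibliography}

\end{document}
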